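\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\be{{\bf e}}
\def\bfm{{\bf m}}
\def\E{{\bf E}}
\def\J{{\bf J}}
\def\U{{\bf U}}
\def\F{{\bf F}}
\def\R{{\bf R}}
\def\Y{{\bf Y}}
\def\T{\mathbb{T}^N}
\def\St{\mathbb{S}}
\def\Q{\mathcal{Q}}
\def\M{\mathcal{M}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\om{\omega}
\def\lap{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Quasineutral limit of the two-fluid Navier-Stokes-Poisson system]
{The quasineutral limit of the two-fluid Navier-Stokes-Poisson system
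with ill-prepared initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the quasineutral limit of the two-fluid
Navier-Stokes-Poisson system on the torus for large ill-prepared
data with a generic initial density. Here the plasma frequency depends
on the unknown. As the Debye length $\la$ tends to zero, finite energy weak
solutions converge strongly to the smooth solution of the compressible
Navier-Stokes equations, up to plasma oscillations that are damped in a
time of order $\la^{2/3}$. If the viscosity also vanishes, not faster
than a small power of $\la$, the limit solves the compressible Euler
equations. In both cases the whole energy of the oscillations is
dissipated at the initial instant, and the spatial density of this
dissipation is given by a scattering amplitude that does not depend on the
viscosity.
\end{abstract}

\maketitle

\section{Introduction}

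This paper deals with the two-fluid Navier-Stokes-Poisson system
\begin{align}
&\partial_tn_\pm+\dv(n_\pm\bu_\pm)=0,\label{s1}\\
&\partial_t(n_\pm\bu_\pm)+\dv(n_\pm\bu_\pm\otimes\bu_\pm)+\nabla p_\pm(n_\pm)
+q_\pm n_\pm\nabla\Phi=\ep\dv\St(\bu_\pm),\label{s2}\\
&-\la^2\Delta\Phi=n_+-n_-\label{s3}
\end{align}
on the torus $\T=\mathbb R^N/\mathbb Z^N$, $N=2,3$. The unknowns are the
densities $n_\pm$ and velocities $\bu_\pm$ of ions and electrons, and the
potential $\Phi$. The parameter $\la>0$ is the Debye length, and
$q_\pm=\pm1/m_\pm$, where $m_\pm>0$ are the particle masses. The viscous stress is
$\St(\bu)=\mu(\nabla\bu+\nabla\bu^{\rm T})+\nu(\dv\bu)I$ with $\mu>0$ and
$2\mu+N\nu\ge0$, and $\ep\in(0,1]$ measures its size. The pressures
$p_\pm\in C^1[0,\infty)\cap C^\infty(0,\infty)$ satisfy
\begin{equation}\label{p}
p_\pm(0)=0,\quad p_\pm'>0\ \text{ on }(0,\infty),\quad
\lim_{z\to\infty}z^{1-\gamma}p_\pm'(z)\in(0,\infty)\ \text{ for some }\gamma\ge12.
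\end{equation}
After rescaling $\Phi$ and $\la$ we may assume $1/m_++1/m_-=1$. We put
$\bar m=m_++m_-$ and $\bar\mu=2\mu+\nu$.

Our aim is to pass to the limit $\la\to0$ when the initial electric energy
and the initial relative velocity of the two fluids do not tend to zero.

We begin with a formal discussion. Introduce
$$
\E=-\la\nabla\Phi,\quad \J=n_+\bu_+-n_-\bu_-,\quad \bw=\bu_+-\bu_-,\quad
\bu=(m_+\bu_++m_-\bu_-)/\bar m,
$$
so that $\bu_\pm=\bu+q_\pm\bw$. Let $\Q=\nabla\Delta^{-1}\dv$. From \eqref{s1}
and \eqref{s3},
\begin{equation}\label{amp}
\la\dv\E=n_+-n_-,\qquad \la\partial_t\E+\Q\J=0 .
\end{equation}
If $n_\pm\to n$ and $\bu_\pm\to\bv$, the force cancels in the sum of the
momentum equations with weights $m_\pm$, and we expect
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\partial_tn+\dv(n\bv)=0,\\
&n\{\partial_t\bv+(\bv\cdot\nabla)\bv\}+\nabla p(n)=\ep_0\dv\St(\bv),\\
&(n,\bv)|_{t=0}=(n_0,\bv_0),
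\end{aligned}\right.
\end{equation}
with $p=(m_+p_++m_-p_-)/\bar m$ and $\ep_0=\lim\ep$. This is the compressible
Navier-Stokes system for $\ep_0=1$ and the compressible Euler system for $\ep_0=0$.

For a single fluid in a constant ion background, ill-prepared data are well
understood. Grenier \cite{Gr} and Masmoudi \cite{Ma} described the resulting plasma
oscillations for the Vlasov-Poisson system. Wang and Jiang \cite{WJ}
and Donatelli and Marcati \cite{DM} studied weak solutions of the
Navier-Stokes-Poisson system. Ju, F.~Li and H.~Li \cite{JLL} treated
strong solutions with heat conduction: they filtered the oscillations by a
unitary group, added correctors, and estimated the remainder uniformly in
$\la$. In these works the plasma frequency is the constant $1/\la$, and on the torus the
oscillations survive for times of order one. For two fluids, the limit of the
Euler-Poisson system was justified by Ju, H.~Li, Y.~Li and Jiang \cite{JLLJ} and by Li,
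Peng and Wang \cite{LPW}. Boundaries and viscosity were considered in
\cite{JuLi,YL}, and weak solutions by Alves and Tzavaras \cite{AT}.

To our knowledge, all these two-fluid results require prepared data, for which
the oscillations are absent at leading order. The obstacle is that the
plasma frequency is now $\sqrt n/\la$. It varies in space, so that
gradients grow like $t/\la$. It also depends on the solution, so that a
small error in the density produces a large error in the phase.

We follow the scheme of \cite{JLL} with the group attached to the initial
density. Let $n_0\in C^\infty(\T)$ be positive, and assume that
\begin{equation}\label{gen}
\begin{gathered}
\Omega=\{\nabla n_0\ne0\}\ \text{has full measure, and}\\
n_0\ \text{has at most countably many critical values.}
\end{gathered}
\end{equation}
This holds for every Morse function, hence on an open dense set of
densities, and for every nonconstant real analytic function. Set
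$\om=\sqrt{n_0}$, and $\be=\nabla\om/|\nabla\om|$ on $\Omega$. Let $\mathcal H$ be the
space of pairs of real gradient fields in $L^2$, with
$\|(\bw,\E)\|_{\mathcal H}^2=\int(n_0|\bw|^2+|\E|^2)\,dx$. The operator
$$
L(\bw,\E)=(\E,-\Q(n_0\bw))
$$
is bounded and skew-adjoint on $\mathcal H$, and it is bounded on each $H^j$. For
$(\bw_0,\E_0)\in\mathcal H$ we write $(\bw^0,\E^0)(\tau)=e^{\tau L}(\bw_0,\E_0)$.
Unlike the group in \cite{JLL}, this one is not periodic. Its behavior at
infinity, proved in Section 2, is the following.

\begin{prop}\label{scat}
Assume \eqref{gen}. For every $(\bw_0,\E_0)\in\mathcal H$ there is a unique
$a\in L^2(\T;\mathbb C)$ such that
\begin{equation}\label{sc}
\big\|\E^0(\tau)+i\om\bw^0(\tau)-a\,e^{i\om\tau}\be\big\|_{L^2}\to0
\quad\text{as }\tau\to+\infty .
\end{equation}
Moreover, $\|a\|_{L^2}=\|(\bw_0,\E_0)\|_{\mathcal H}$.
\end{prop}

We define the oscillating terms by
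\begin{equation}\label{osc}
(\bw_{\rm osc},\E_{\rm osc})(t)=\exp\Big(-\frac{\ep t^3}{\la^2}\,\beta\Big)\,
(\bw^0,\E^0)\Big(\frac t\la\Big),\qquad
\beta(x)=\frac{\bar\mu|\nabla n_0|^2}{24\,n_0^2}.
\end{equation}

Let $H_\pm(z)=z\int_1^zp_\pm(y)y^{-2}dy$. A \emph{finite energy weak solution} on
$[0,T]$ is a distributional solution of \eqref{s1}--\eqref{s3} such that
$0\le n_\pm\in C_w([0,T];L^\gamma)$, $\bu_\pm\in L^2(0,T;H^1)$,
$n_\pm\bu_\pm\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, and, for a.e.\ $t$,
\begin{equation}\label{en}
\Big[\int\sum_\pm m_\pm\Big(\frac{n_\pm|\bu_\pm|^2}2+H_\pm(n_\pm)\Big)
+\frac{|\E|^2}2\,dx\Big]_0^t+\int_0^t\!\!\int D_\la\,dx\,dt'\le0 .
\end{equation}
Here $D_\la=\ep\sum_\pm m_\pm\St(\bu_\pm):\nabla\bu_\pm$ is the dissipation rate.
This is the class of the Lions-Feireisl theory \cite{Lio,FNP}; see
\cite{Don} for the coupling with the Poisson equation. We do not revisit
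the construction for fixed $\la$. Our results hold for every family of such solutions.

For the limit system we use the classical local theory \cite{Maj,MN}.

\begin{prop}\label{loc}
Let $n_0>0$ and $\bv_0$ be smooth, and let $\ep_0\in\{0,1\}$. Then \eqref{lim} has a
unique smooth solution with $n>0$ on a maximal interval $[0,T^*)$, $0<T^*\le\infty$.
\end{prop}

We can now state the main results.

\begin{thm}\label{T1}
Let $\ep=\ep_0=1$, assume \eqref{p} and \eqref{gen}, and let $(n,\bv)$ and $T<T^*$ be
as in Proposition \ref{loc}. Let $(\bw_0,\E_0)\in\mathcal H$, and let
$(n_\pm,\bu_\pm,\E)$ be finite energy weak solutions on $[0,T]$ whose data satisfy
\begin{align}
&\|n_\pm(0)-n_0\|_{L^\infty}\le C\la^{1/2},\qquad\|\bu_\pm(0)\|_{H^1}\le C,\label{d1}\\
&\bu_\pm(0)\to\bv_0+q_\pm\bw_0,\qquad\E(0)\to\E_0\qquad\text{in }L^2 .\label{d2}
\end{align}
Then, as $\la\to0$,
\begin{align}
\esssup_{0\le t\le T}\Big\{\|n_\pm-n\|_{L^\gamma}
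&+\big\|\sqrt{n_\pm}\,(\bu_\pm-\bv)-q_\pm\sqrt{n_0}\,\bw_{\rm osc}\big\|_{L^2}\nonumber\\
&+\|\E-\E_{\rm osc}\|_{L^2}\Big\}\to0 .\label{c1}
\end{align}
In particular, $\sqrt{n_\pm}(\bu_\pm-\bv)$ and $\E$ tend to zero in
$L^\infty(t_0,T;L^2)$ for each $t_0>0$. Moreover, with $a$ given by \eqref{sc},
\begin{equation}\label{c2}
D_\la\rightharpoonup\bar m\,\St(\bv):\nabla\bv+\tfrac12|a(x)|^2\,\delta_{t=0}
\quad\text{as measures on }[0,T]\times\T .
\end{equation}
\end{thm}

When the viscosity vanishes together with the Debye length, the second term in
\eqref{c2} remains.

\begin{thm}\label{T2}
There is an absolute constant $\kappa>0$ with the following property. Let
$\ep=\ep_\la\to0$ with $\ep_\la\ge\la^\kappa$, and let $(n,\bv)$ solve \eqref{lim}
with $\ep_0=0$. Under the other assumptions of Theorem \ref{T1}, \eqref{c1} holds and
\begin{equation}\label{c3}
D_\la\rightharpoonup\tfrac12|a(x)|^2\,\delta_{t=0}
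\quad\text{as measures on }[0,T]\times\T .
\end{equation}
\end{thm}

\begin{rem}
No smallness is assumed. For any smooth gradient fields $\bw_0,\E_0$ one may take
$n_+(0)=n_0+\la\dv\E_0$, $n_-(0)=n_0$ and $\bu_\pm(0)=\bv_0+q_\pm\bw_0$. If
$(\bw_0,\E_0)\ne0$, then \eqref{low} below gives
$\|\nabla\bw\|_{L^\infty(0,T;L^2)}\ge c(\ep\la)^{-1/3}$. Thus the uniform Sobolev bounds of
the one-fluid theory are false here.
\end{rem}

\begin{rem}
The results have the following limits. The exponent in \eqref{p} is
technical. It restricts the pressure only at densities that the limit flow
never reaches, but it excludes the pure law $z^{5/3}$. Condition \eqref{gen}
excludes constant $n_0$. We take $\bw_0$ to be a gradient and the two viscous
operators to be equal; otherwise the formal limit has in general two velocities.
We obtain no rate in \eqref{c1}, and we do not optimize $\kappa$.
\end{rem}

The proof has three steps. First, we prove Proposition \ref{scat} and
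build corrected oscillating fields which continue $e^{\tau L}$ to large $\tau$.
Second, we test the equations against these fields in the initial layer. The
dependence of the frequency on the solution leaves a remainder of the form
$\la^{-1}\iint(\rho-n_0)\E\cdot\U$, where $\rho$ is a mean of $n_\pm$, and the energy bounds do not make it small.
We control it by cutting the test field off near the few cubes where the
solution concentrates. This identifies the amplitude of the oscillations, and
it shows that they alone dissipate all the excess energy. Third, the relative
energy inequality gives the convergence.

The physical mechanism has a long history. Phase mixing of plasma oscillations
goes back to Dawson \cite{Daw} and Barston \cite{Bar}; see \cite{SK} for mobile ions and
\cite{Roz} for blow-up in a cold plasma. A viscous damping factor
$e^{-ct^3}$ was found for Alfv\'en waves by Heyvaerts and Priest \cite{HP}.
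The interplay of continuous spectrum and dissipation is studied in
\cite{CKRZ} and, for rotating fluids, in \cite{GS}. Mourre theory was applied to fluid
operators of order zero in \cite{CS}. For the kinetic quasineutral limit we refer to
\cite{HR,Iac}.

We shall use two facts from spectral theory.

\begin{prop}\label{MK}
{\rm(1) (Mourre \cite{Mou}; \cite[Ch.~7]{ABG})} Let $H$ and $D$ be self-adjoint, with
$H$, $[H,D]$ and $[[H,D],D]$ bounded. Let $I$ be an open interval containing
no eigenvalue of $H$. Suppose that
$1_I(H)\,i[H,D]\,1_I(H)\ge c1_I(H)+K_0$ with $c>0$ and $K_0$ compact. Then
$\langle D\rangle^{-1}(H-z)^{-1}\langle D\rangle^{-1}$ is bounded uniformly for nonreal $z$
with ${\rm Re}\,z$ in a compact set $I'\subset I$. Hence
$\|1_J(H)\langle D\rangle^{-1}\|^2\le C|J|$ for all intervals $J\subset I'$.

{\rm(2) (Kato; \cite[Theorem XIII.25]{RS})} Let $A$ be self-adjoint and $B$
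bounded, with $\|1_J(A)B^*\|^2\le C|J|$ for all intervals $J$. Then
$\int_{\mathbb R}\|Be^{i\tau A}f\|^2d\tau\le C'\|f\|^2$.
\end{prop}

\emph{Notations}. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$. Dot products of
complex vectors are bilinear. Constants $C$ are independent of $\la$ and $\ep$.
We use throughout
$$
\ell=(\ep\la)^{1/3},\qquad t_\flat=\la/\ell=\ell^2/\ep,\qquad
\tau=t/\la,\qquad s=t/t_\flat=\ell\tau .
$$
Thus $t_\flat$ is the duration of the layer, and the exponential in \eqref{osc} is
$e^{-\beta s^3}$. The notation $X\lap Y$ means $X\le C(\ep^{-1}|\log\la|)^jY$ with an
absolute exponent $j$. In such inequalities $\la$ can be exchanged with $\ell^3$, and
$t_\flat$ with $\ell^2$. Finitely many estimates $X\lap\ell^c$ with absolute $c>0$ will
occur. We fix $\kappa$ so small that $\ep\ge\la^\kappa$ implies $X\to0$ in each of them.

\smallskip
Section 2 contains the linear analysis and the approximate solutions.
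Section 3 treats the initial layer. The two theorems are proved in Section 4.

\section{Construction of the oscillating fields}

We first describe the group for large times.

\begin{proof}[Proof of Proposition \ref{scat}]
Let $\mathcal R=\nabla(-\Delta)^{-1/2}$, set equal to zero on constants. It maps
functions of mean zero unitarily onto gradient fields. Writing
$\bw^0=\mathcal Rg$ and $\E^0=\mathcal Rf$, we have
$$
\partial_\tau g=f,\qquad\partial_\tau f=-Hg,\qquad H=\mathcal R^*n_0\mathcal R .
$$
Let $P_0$ be the projection onto constants. Since $\sum_j\mathcal R_j^2=P_0-I$,
$$
H=n_0+K,\qquad K=\frac12\sum_j[\mathcal R_j,[\mathcal R_j,n_0]]-\frac12(P_0n_0+n_0P_0).
$$
So $K$ is a self-adjoint pseudodifferential operator of order $-2$. It is compact
on $L^2$ and maps $H^{-1}$ to $H^1$. By polynomial approximation,
$\theta(H)-\theta(n_0)$ is compact for every continuous $\theta$.

On functions of mean zero, $H\ge\min n_0>0$ and $H$ has no eigenvalue. Indeed, an
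eigenvalue $z$ gives a real $\phi\in H^1$ with $\nabla\phi\neq0$ and
$\dv((n_0-z)\nabla\phi)=0$. Test with $\phi\,T_y$, where
$T_y=\max\{-1,\min\{1,(n_0-z)/y\}\}$ and $y>0$. This gives
$$
\int(n_0-z)T_y|\nabla\phi|^2dx\le\int_{0<|n_0-z|<y}|\phi||\nabla\phi||\nabla n_0|\,dx .
$$
Letting $y\to0$ we find $\int|n_0-z||\nabla\phi|^2dx=0$. By \eqref{gen} the level sets of
$n_0$ are null, so $\nabla\phi=0$, a contradiction.

Let $Z$ be the compact set of critical values of $n_0$, and let
$\theta\in C_c((0,\infty)\setminus Z)$ be real. The operator
$D=i(\nabla n_0\cdot\nabla+\frac12\Delta n_0)$ is essentially self-adjoint on
$C^\infty(\T)$. Its iterated commutators with $H$ have order zero, and
$i[H,D]-|\nabla n_0|^2$ is compact. Hence, modulo compact operators,
$$
\theta(H)\,i[H,D]\,\theta(H)=\theta(n_0)^2|\nabla n_0|^2\ge c\,\theta(n_0)^2=c\,\theta(H)^2 .
$$
Thus Proposition \ref{MK}(1) applies to $H$ near each point of $(0,\infty)\setminus Z$.
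It applies in the same way to multiplication by $n_0$. Since
$\langle D\rangle\langle\nabla\rangle^{-1}$ is bounded, Proposition \ref{MK}(2) with
$A=\sqrt H$ and with $A=\om$ gives
\begin{equation}\label{ks}
\int_{\mathbb R}\Big(\|e^{i\tau\sqrt H}\theta(H)\phi\|_{H^{-1}}^2
+\|e^{i\tau\om}\theta(n_0)\phi\|_{H^{-1}}^2\Big)d\tau\le C_\theta\|\phi\|_2^2 .
\end{equation}

The real-linear maps $(\bw_0,\E_0)\mapsto e^{-i\om\tau}(\E^0+i\om\bw^0)(\tau)$ are
isometries. It is therefore enough to prove \eqref{sc} for a dense set of data. As $Z$ is
countable and carries no eigenvalue, we may assume that $\theta(H)g=g$ and
$\theta(H)f=f$ for some $\theta$ as above. By \eqref{ks}, $g$ and $f$ belong to
$L^2(\mathbb R;H^{-1})$. They are bounded and Lipschitz in $\tau$ with values in $L^2$, so
they tend weakly to zero. Put $\zeta=f+i\om g$. By compactness of $\theta(H)-\theta(n_0)$,
we have $(1-\theta(n_0))\zeta\to0$ in $L^2$. Also
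$\partial_\tau(e^{-i\om\tau}\zeta)=-e^{-i\om\tau}Kg$. Duality and \eqref{ks} yield
$$
\Big\|\big[\theta(n_0)e^{-i\om\tau}\zeta\big]_{\tau_1}^{\tau_2}\Big\|_2^2
\le C\int_{\tau_1}^{\tau_2}\|Kg\|_{H^1}^2d\tau\le C\int_{\tau_1}^{\tau_2}\|g\|_{H^{-1}}^2d\tau .
$$
Hence $\zeta=a_1e^{i\om\tau}+o(1)$ in $L^2$ for some $a_1\in L^2$.

Finally, $\E^0+i\om\bw^0=\mathcal R\zeta+i[\om,\mathcal R]g$, and the commutator is compact. The
symbol of $\mathcal R$ is $i\xi/|\xi|$, so
$\mathcal R(a_1e^{i\om\tau})=ia_1e^{i\om\tau}\be+o(1)$ in $L^2$. For $a_1\in C_c^\infty(\Omega)$
this is the leading term in the action of a pseudodifferential operator on an oscillating function
\cite[Ch.~VIII]{Tay}. It extends to $L^2$ by density. We obtain \eqref{sc} with $a=ia_1$.
\end{proof}

Next we construct approximate solutions of the oscillation system, with a
cutoff that is switched on once the wavelength $1/\tau$ is short enough. Fix
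$S\ge1$ and $\psi\in C_c^\infty([0,S]\times\Omega)$. Let $0<r\le1$, and let $\eta\in C^\infty(\T)$
satisfy $|\nabla^j\eta|\le C_jr^{-j}$ for $j\ge0$, with support $B$. Fix a smooth $\chi$ with
$\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $1\le\tau\le S/\ell$ define
\begin{equation}\label{U}
\U=\nabla\Big(\frac c\tau e^{-i\om\tau}\Big),\qquad
c=\big(1-\chi(r\tau)\eta(x)\big)\frac{i\,\psi(\ell\tau,x)}{|\nabla\om|},
\end{equation}
and
\begin{equation}\label{FR}
\F=\partial_\tau\U,\qquad\R=\partial_\tau^2\U+n_0\U .
\end{equation}

\begin{prop}\label{app}
The fields $\U,\F$ are gradients. Uniformly in $\ell$ and $r$, we have
$|\nabla\U|+|\nabla\F|\le C\tau$ and
\begin{align}
&|\U-\psi e^{-i\om\tau}\be|+|\F+i\om\psi e^{-i\om\tau}\be|\le C(\tau^{-1}+1_B),\label{a1}\\
&|\ell\dv\U+is|\nabla\om|\psi e^{-i\om\tau}|\le C(\ell+1_B),\label{a2}\\
&|\R+2i\ell\om\,\partial_s\psi\,e^{-i\om\tau}\be|\le C(\tau^{-2}+\tau^{-1}1_B).\label{a3}
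\end{align}
In particular, $|\U|+|\F|\le C$ and $|\R|\le C/\tau$.
\end{prop}

\begin{proof}
Write $c=c^0+c^1$ with $c^0=i\psi/|\nabla\om|$. We have $\ell\le S/\tau$, and
$1/r\le2\tau$ wherever $c^1\ne0$. Therefore
$$
|\partial_\tau^j\nabla^lc^0|\le C\tau^{-j},\qquad
|\partial_\tau^j\nabla^lc^1|\le C\tau^{l-j}1_B .
$$
The gradient bounds, \eqref{a1} and \eqref{a2} follow from
$\U=e^{-i\om\tau}(-ic\nabla\om+\nabla c/\tau)$. With $\varphi=ce^{-i\om\tau}/\tau$ we have
$\R=\nabla(\partial_\tau^2\varphi+n_0\varphi)-\varphi\nabla n_0$. When this is expanded, the two terms
$\pm c\nabla n_0/\tau$ cancel, and
$$
e^{i\om\tau}\R=-\partial_\tau c\,\nabla n_0-i\tau\nabla\om\,\partial_\tau^2\frac c\tau
+\nabla\Big(\partial_\tau^2\frac c\tau-2i\om\,\partial_\tau\frac c\tau\Big).
$$
Since $\partial_\tau c^0\,\nabla n_0=2i\ell\om\,\partial_s\psi\,\be$, this gives \eqref{a3}.
\end{proof}

\section{Estimates in the initial layer}

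In this section $\la^\kappa\le\ep\le1$ and \eqref{d1}--\eqref{d2} hold. Define the filtered
amplitude
$$
a_\la(t,x)=e^{-i\om\tau}\,\be\cdot(\E+i\J/\om).
$$
We prove the following theorem.

\begin{thm}\label{T3}
{\rm(i)} If $t_\la/\la\to\tau_0<\infty$, then for all smooth gradient fields $\U_1,\F_1$,
$$
\int(\J\cdot\U_1+\E\cdot\F_1)(t_\la)\,dx\to
\int\big(n_0\bw^0(\tau_0)\cdot\U_1+\E^0(\tau_0)\cdot\F_1\big)dx .
$$
{\rm(ii)} If $t_\la/\la\to\infty$ and $t_\la/t_\flat\to s_0<\infty$, then
$a_\la(t_\la)\to a\,e^{-\beta s_0^3}$ in $\mathcal D'(\Omega)$.

\noindent{\rm(iii)} For every $s_0>0$ and every continuous function $\xi(x)\ge0$,
\begin{equation}\label{low}
\liminf_{\la\to0}\ \ep\bar\mu\int_0^{s_0t_\flat}\!\!\int\xi|\dv\bw|^2dx\,dt
\ge\frac12\int\xi|a|^2\big(1-e^{-2\beta s_0^3}\big)dx .
\end{equation}
\end{thm}

We start with some consequences of the equations. Conservation of mass and the bound on
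$\|n_\pm\|_2$ given by \eqref{en} imply the Poincar\'e inequality
\begin{equation}\label{poi}
\|f\|_2^2\le C\int n_\pm|f|^2dx+C\|\nabla f\|_2^2 .
\end{equation}
Hence \eqref{en} yields
\begin{equation}\label{bd}
\esssup_{t\le T}\big(\|n_\pm\|_{12}+\|\sqrt{n_\pm}\bu_\pm\|_2+\|\E\|_2+\|\J\|_{3/2}\big)
+\ep\int_0^T\|\bu_\pm\|_{H^1}^2dt\le C .
\end{equation}
Put
\begin{gather*}
\rho=\frac1{\bar m}\sum_\pm m_\pm n_\pm,\qquad\bfm=\frac1{\bar m}\sum_\pm m_\pm n_\pm\bu_\pm,\\
\sigma=\rho-n_0,\qquad k=\sum_\pm|n_\pm-n_0||\bu_\pm| .
\end{gather*}
Then $|\bfm-n_0\bu|\le k$ and $|\J-n_0\bw|\le k$. We have $n_\pm=\rho+q_\pm(n_+-n_-)$ and
\begin{equation}\label{max}
\la^{-1}(n_+-n_-)\E=\dv\big(\E\otimes\E-\tfrac12|\E|^2I\big).
\end{equation}
It follows that
\begin{align}
&\partial_t\rho+\dv\bfm=0,\qquad\partial_t\bfm+\dv\mathbb A_1=\ep\dv\St(\bu),\label{m}\\
&\partial_t\J+\dv\mathbb A_2=\la^{-1}\rho\,\E+\ep\dv\St(\bw),\label{J}
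\end{align}
where the tensors $\mathbb A_1,\mathbb A_2$ are bounded in $L^\infty(0,T;L^1)$.

Let $\U(\tau,x)$ be any smooth gradient field, with $\F,\R$ as in \eqref{FR}. By \eqref{amp} and
\eqref{J}, the correlation $\mathcal C(t)=\int(\J\cdot\U+\E\cdot\F)\,dx$ satisfies
\begin{equation}\label{cor}
\frac{d\mathcal C}{dt}=\int\Big(\frac1\la\E\cdot\R+\frac1\la\sigma\,\E\cdot\U
+\mathbb A_2:\nabla\U-\ep\bar\mu\dv\bw\,\dv\U\Big)dx .
\end{equation}
The second term on the right is the main difficulty, and the next three lemmas deal with it.

Fix $S\ge1$ and put $t_1=St_\flat$. We use two further lengths,
$$
h=\ell^{11/10},\qquad r=1/\lceil\ell^{-9/10}\rceil .
$$
Let $\M$ be convolution with a smooth nonnegative radial kernel
$\phi_h=h^{-N}\phi(\cdot/h)$ of integral one, supported in $\{|x|\le h\}$.

\begin{lem}\label{L1}
For $t\le t_1$,
\begin{gather}
\|n_\pm-n_0\|_2\lap(\la+t)^{5/11},\qquad\|n_\pm-n_0\|_4\lap(\la+t)^{2/11},\label{n24}\\
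\|\bu_\pm\|_{3/2}\lap1+\ell\|\bu_\pm\|_{H^1},\qquad
\|\bu_\pm\|_2\lap1+\ell^{2/3}\|\bu_\pm\|_{H^1}.\label{u}
\end{gather}
Furthermore,
\begin{equation}\label{ksig}
\int_0^{t_1}\|k\|_1dt\lap\ell^{8/3},\qquad
\Big\|\sup_{t\le t_1}|\M\sigma|\Big\|_1\lap\ell^{41/30}.
\end{equation}
\end{lem}

\begin{proof}
Since $n_\pm\in L^\infty L^2$ and $\bu_\pm\in L^2H^1$, the continuity equation can be
renormalized \cite{DL}. For $z=n_\pm/n_0$ and $\Theta\in C^1[0,\infty)$ with $\Theta'$ and
$\Theta-z\Theta'$ bounded, this gives
\begin{equation}\label{ren}
\partial_t(n_0\Theta(z))+\dv(n_0\Theta(z)\bu_\pm)=(\Theta-z\Theta')(z)\dv(n_0\bu_\pm).
\end{equation}
Choose $\Theta=(z-1)^2/(z+1)$, for which $|\Theta-z\Theta'|\le3\sqrt\Theta$. Then
$X=\int n_0\Theta(z)\,dx$ satisfies $X'\le C\sqrt X\|\bu_\pm\|_{H^1}$. By \eqref{d1} and \eqref{bd},
\begin{equation}\label{hel}
X(t)=\int\frac{(n_\pm-n_0)^2}{n_\pm+n_0}\,dx\lap\la+t .
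\end{equation}
On $\{n_\pm\le2n_0\}$ this bounds the integrals of $|n_\pm-n_0|^2$ and $|n_\pm-n_0|^4$. On the
complement it bounds the integral of $n_\pm$, and we interpolate between $L^1$ and $L^{12}$.
This proves \eqref{n24}.

By \eqref{hel}, the set $\{n_\pm<n_0/2\}$ has measure $\lap\ell^2$. Outside this set
$\bu_\pm$ is bounded in $L^2$. On it we use H\"older's inequality and $H^1\subset L^6$. This
proves \eqref{u}. The Cauchy-Schwarz inequality, \eqref{hel} and \eqref{u} then give
$\|k\|_1\lap\ell+\ell^{5/3}\sum_\pm\|\bu_\pm\|_{H^1}$. The first bound in \eqref{ksig} follows, because
\begin{equation}\label{L1H1}
\int_0^{t_1}\|\bu_\pm\|_{H^1}dt\lap\ell .
\end{equation}

For the second bound let $y=\M\dv\bfm=-\partial_t\M\sigma$. By \eqref{m},
$$
\partial_ty=-\M\dv\dv\mathbb A_1+\ep\bar\mu\Delta\M\dv\bu .
$$
Here $|\bu-\bfm/n_0|\le Ck$, and
$$
\M\dv\frac{\bfm}{n_0}-\frac y{n_0}
=\int\nabla\phi_h(x-x')\cdot\bfm(x')\Big(\frac1{n_0(x')}-\frac1{n_0(x)}\Big)dx' .
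$$
The Laplacian of the last expression has $L^1$ norm at most $Ch^{-2}\|\bfm\|_1$. Therefore
$$
\|\partial_ty-\ep\bar\mu\Delta(y/n_0)\|_1\le C(h^{-2}+h^{-3}\|k\|_1).
$$
By Kato's inequality, $\int{\rm sgn}(y)\Delta(y/n_0)\,dx\le0$. By \eqref{d1},
$\|y(0)\|_1\lap1+h^{-1}\la^{1/2}\lap1$. Thus, for $t\le t_1$,
$$
\|y(t)\|_1\lap1+\ell^2h^{-2}+\ell^{8/3}h^{-3}\lap\ell^{-19/30}.
$$
We conclude by integrating $\sup_t|\M\sigma|\le|\M\sigma(0)|+\int_0^{t_1}|y|\,dt$ over $\T$.
\end{proof}

Divide $\T$ into cubes $Q$ of side $r$, and let $Q^*$ be the concentric cube of side $3r$.
By \eqref{bd} and \eqref{u}, the function
$$
\Lambda=|\E|^2+\sum_\pm\big(\ell^2|\nabla\bu_\pm|^2+|\bu_\pm|^{3/2}+n_\pm^{12}\big)
$$
has mean value $\bar\Lambda\lap1$ over $(0,t_1)\times\T$. Call $Q$ \emph{bad} if the mean of
$\Lambda$ over $(0,t_1)\times Q^*$ exceeds $|\log\la|^4\bar\Lambda$, and \emph{good} otherwise. The
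bad cubes have total volume at most $|\log\la|^{-4}$. Hence there is a function $\eta$ as in
Section 2 which equals $1$ on the $r$-neighborhood of the bad cubes and whose support satisfies
\begin{equation}\label{B}
|B|\le C|\log\la|^{-4}.
\end{equation}
Let $G$ be the union of the good cubes.

\begin{lem}\label{L2}
We have $\int_0^{t_1}\|k\|_{L^{4/3}(G)}dt\lap\ell^{2+11/15}$.
\end{lem}

\begin{proof}
Let $Q$ be good. In this proof $|\cdot|_{p,Q}$ denotes the $L^p(Q)$ norm for normalized
measure, and the measure on $(0,t_1)$ is normalized as well. Sobolev's inequality gives
$|\bu_\pm|_{6,Q^*}\le C(|\bu_\pm|_{3/2,Q^*}+r|\nabla\bu_\pm|_{2,Q^*})$. Hence
\begin{equation}\label{u6}
\big\||\bu_\pm|_{6,Q^*}\big\|_{L^{3/2}_t}\lap r/\ell\lap\ell^{-1/10}.
\end{equation}
Use \eqref{ren} with $\Theta=(z-1)^2/(z+1)^2$. Now $\Theta\le\sqrt\Theta\le1$ and
$|\Theta-z\Theta'|\le2\sqrt\Theta$. Let $\vartheta$ be a cutoff supported in $Q^*$, equal to $1$ on $Q$, with
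$|\nabla\vartheta|\le C/r$. Then $X=r^{-N}\int\vartheta^2n_0\Theta(z)\,dx$ satisfies
$$
X'\le C\sqrt X\,\big(|\nabla\bu_\pm|_{2,Q^*}+r^{-1}|\bu_\pm|_{2,Q^*}\big),\qquad X(0)\le C\la .
$$
By \eqref{u6} and the definition of a good cube, $\sup_{t\le t_1}\sqrt X\lap t_1/\ell\lap\ell$. Since
$|n_\pm-n_0|=(n_\pm+n_0)\sqrt\Theta$ and $\Theta^{6/5}\le\Theta$, H\"older's inequality gives
$$
|n_\pm-n_0|_{2,Q}\le C|n_\pm+n_0|_{12,Q}\,X^{5/12}\lap\ell^{5/6}|n_\pm+n_0|_{12,Q}.
$$
The last norm is $\lap1$ in $L^{12}_t$. We combine this with \eqref{u6}, using
$\frac12+\frac16\le\frac34$ in space and $\frac1{12}+\frac23=\frac34$ in time. It follows that the normalized
$L^{4/3}$ norm of $k$ on $(0,t_1)\times Q$ is $\lap\ell^{5/6-1/10}=\ell^{11/15}$. Summing over the good
cubes and applying H\"older's inequality in time, we obtain the lemma.
\end{proof}

\begin{lem}\label{L3}
Let $\U$ be defined by \eqref{U} with this $\eta$. Uniformly for $\la\le t'\le t''\le t_1$,
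$$
\frac1\la\int_{t'}^{t''}\!\!\int\sigma\,\E\cdot\U\,dx\,dt\to0 .
$$
\end{lem}

\begin{proof}
Put $t_*=\la/r$. By \eqref{n24}, the times $t\le t_*$ contribute
$\lap\la^{-1}t_*^{16/11}\lap\ell^{3/55}$. So we may assume $t'\ge t_*$. Then $\U,\F,\R$ vanish on the
$r$-neighborhood of the bad cubes. We shall use
\begin{equation}\label{use}
\|\sigma\|_2\lap\ell^{10/11},\qquad\|n_\pm-n_0\|_4+\la\|\nabla\E\|_4\lap\ell^{4/11},\qquad
|\nabla\U|+|\nabla\F|\le C/\ell .
\end{equation}
The bound on $\nabla\E$ comes from \eqref{amp} and the Calder\'on-Zygmund inequality. Split
$\E=\M^2\E+\E^\sharp$ with $\E^\sharp=(I-\M^2)\E$.

\emph{Low frequencies.} We have $\int\sigma\M^2\E\cdot\U\,dx=\int\M(\sigma\U)\cdot\M\E\,dx$ and
$$
\|\M(\sigma\U)-\U\M\sigma\|_2\le h\|\nabla\U\|_\infty\|\sigma\|_2 .
$$
This commutator contributes $\lap\la^{-1}\ell^2\,(h/\ell)\,\ell^{10/11}\lap\ell^{1/110}$. If $x$ lies in a good
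cube $Q$, then $|\M\E(t,x)|\le Ch^{-N/2}\|\E(t)\|_{L^2(Q^*)}$. Hence
$$
\int_0^{t_1}|\M\E(t,x)|\,dt\lap\ell^2(r/h)^{N/2}\lap\ell^{17/10}.
$$
With \eqref{ksig} we get
$$
\frac1\la\iint|\M\sigma||\M\E||\U|\,dx\,dt\lap\ell^{-3+41/30+17/10}=\ell^{1/15}.
$$

\emph{High frequencies.} Here we use the oscillation of $\U$ in time. By \eqref{FR},
$\U=\R/n_0-\la\partial_t\Y$ with $\Y=\F/n_0$. Since $|\R|\le C\la/t$, the term $\R/n_0$ contributes at most
$C\int_\la^{t_1}\|\sigma\|_2\,dt/t\lap\ell^{10/11}$.

For fixed $\la$ we have $\E^\sharp\in L^\infty W^{1,12}$, while $\partial_t\E^\sharp$ and $\bfm$ belong to
$L^2L^4$. So $\E^\sharp\cdot\Y$ is an admissible test function in the first equation of
\eqref{m}. Using \eqref{amp}, we find
\begin{align*}
-\iint\sigma\,\E^\sharp\cdot\partial_t\Y\,dx\,dt={}&-\Big[\int\sigma\,\E^\sharp\cdot\Y\,dx\Big]_{t'}^{t''}
+\iint\bfm\cdot\nabla(\E^\sharp\cdot\Y)\,dx\,dt\\
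&-\frac1\la\iint\sigma\,\Y\cdot(I-\M^2)\Q\J\,dx\,dt\ =:\ I_1+I_2+I_3 .
\end{align*}
Clearly $|I_1|\lap\ell^{10/11}$.

In $I_2$ write $\bfm=n_0\bu+(\bfm-n_0\bu)$. After an integration by parts, the first part is
$\lap\ell$ by \eqref{L1H1}. The second part is at most
$$
\frac C\ell\iint k|\E^\sharp|\,dx\,dt+C\int_0^{t_1}\|k\|_{L^{4/3}(G)}\|\nabla\E\|_4dt .
$$
We have $\|k\|_2\le C\sum_\pm\|n_\pm-n_0\|_4\|\bu_\pm\|_{H^1}$, so the first term is
$\lap\ell^{4/11}$. By \eqref{use} and Lemma \ref{L2}, the second term is
\begin{equation}\label{cub}
\lap\la^{-1}\ell^{4/11}\ell^{2+11/15}\lap\ell^{16/165}.
\end{equation}

In $I_3$ write $\J=n_0\bw+1_G{\bf k}+1_{G^c}{\bf k}$, where $|{\bf k}|\le k$. Since
$\|(I-\M^2)\Q(n_0\bw)\|_2\le Ch\|\bw\|_{H^1}$, the first part is
$\lap\la^{-1}\ell^{10/11}h\,\ell\lap\ell^{1/110}$. Since $\Q$ is bounded on $L^{4/3}$, the second
part is bounded as in \eqref{cub}. The third part vanishes. Indeed, $\Q(1_{G^c}{\bf k})$ has zero curl
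and zero divergence away from the bad cubes, so it is harmonic there. The kernel of $\M^2$ is radial
and supported in $\{|x|\le2h\}$, and $2h<r$. By the mean value property,
$(I-\M^2)\Q(1_{G^c}{\bf k})=0$ on the support of $\Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Apply \eqref{cor} with $(\U,\F)=e^{(\tau-\tau_0)L}(\U_1,\F_1)$. These fields are smooth and
independent of $\la$. Moreover $\Q\R=0$, so $\int\E\cdot\R\,dx=0$. By \eqref{n24} and \eqref{bd}, the other three
terms integrated over $(0,t_\la)$ are $\lap\la^{5/11}$. Thus $\mathcal C(t_\la)-\mathcal C(0)\to0$. The
claim follows from \eqref{d1}, \eqref{d2} and the unitarity of $e^{\tau L}$.

(ii) Take $S>s_0$. We regard all quantities as functions of $(s,x)$, and put $d_\la=\ell\dv\bw$.
Since $\ep\,dt=\ell^2ds$, the family $d_\la$ is bounded in $L^2((0,S)\times\T)$. We write $f_\la\sim g_\la$ if
$\int_{s'}^{s''}\!\int\psi(f_\la-g_\la)\,dx\,ds\to0$ for each $\psi\in C_c^\infty([0,S]\times\Omega)$, uniformly for
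$\ell\le s'\le s''\le S$. We claim that
\begin{equation}\label{equi}
e^{-i\om\tau}\be\cdot\E\sim\frac{a_\la}2,\qquad
e^{-i\om\tau}d_\la\sim\frac{s|\nabla\om|}{2\om}\,a_\la .
\end{equation}
To see this, take $\U$ from \eqref{U} with $\eta=0$. By \eqref{amp},
$$
\ell\frac d{ds}\int\E\cdot\U\,dx=\int(\E\cdot\F-\J\cdot\U)\,dx .
$$
Integrating in $s$ and using \eqref{a1}, we get $e^{-i\om\tau}\be\cdot(\J+i\om\E)\sim0$, the error being
$O(\ell|\log\ell|)$. This gives the first relation. Next, $\int_0^S\|k\|_1ds\lap\ell^{2/3}$ by \eqref{ksig}, so
$\bw$ may be replaced by $\J/n_0$. An integration by parts in $x$ then gives
$e^{-i\om\tau}d_\la\sim is|\nabla\om|n_0^{-1}e^{-i\om\tau}\be\cdot\J$, and the second relation follows.

Now let $\psi=\psi_0(x)e^{\beta s^3}$ with $\psi_0\in C_c^\infty(\Omega)$, and let $\U$ be as in Lemma
\ref{L3}. Fix $\tau_0\ge1$ and integrate \eqref{cor} over $(\la\tau_0,t_\la)$. The second term tends to zero by
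Lemma \ref{L3}. The third is at most $Ct_1/\ell\lap\ell$. In the first term we use \eqref{a3}, which produces an
error at most
$$
C\int_{\tau_0}^{S/\ell}\big(\tau^{-2}+\tau^{-1}|B|^{1/2}\big)d\tau\le C/\tau_0+o(1)
$$
by \eqref{B}. The fourth term equals $-\bar\mu\iint d_\la\,\ell\dv\U\,dx\,ds$. There we use \eqref{a2}, with an error at most
$C(\ell+|B|^{1/2})$. Together with \eqref{equi}, this yields
\begin{align*}
\mathcal C(t_\la)-\mathcal C(\la\tau_0)
&=\iint e^{-i\om\tau}\big(-2i\om\,\partial_s\psi\;\be\cdot\E+i\bar\mu s|\nabla\om|\psi\,d_\la\big)dx\,ds
+O(\tau_0^{-1})+o(1)\\
&=-i\iint\om\,a_\la\Big(\partial_s\psi-\frac{\bar\mu|\nabla\om|^2}{2\om^2}s^2\psi\Big)dx\,ds+O(\tau_0^{-1})+o(1).
\end{align*}
The last integrand vanishes, because $\bar\mu|\nabla\om|^2/(2\om^2)=3\beta$.

It remains to evaluate the two ends. By \eqref{a1}, \eqref{bd} and \eqref{B},
$$
\mathcal C(t_\la)=-i\int\om\psi_0e^{\beta s_0^3}a_\la(t_\la)\,dx+o(1).
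$$
At $\tau=\tau_0$ the cutoff is not active for small $\la$, and $\U,\F$ converge in $C^\infty$ to fixed
gradient fields. Part (i) and \eqref{a1} give
$$
\lim_{\la\to0}\mathcal C(\la\tau_0)=-i\int\om\psi_0e^{-i\om\tau_0}\be\cdot(\E^0+i\om\bw^0)(\tau_0)\,dx+O(\tau_0^{-1}).
$$
By Proposition \ref{scat}, this tends to $-i\int\om\psi_0a\,dx$ as $\tau_0\to\infty$. Since $\psi_0$ is arbitrary,
(ii) follows.

(iii) By (ii), \eqref{equi} and dominated convergence,
$$
e^{-i\om\tau}d_\la\to g:=\frac{s|\nabla\om|}{2\om}\,a\,e^{-\beta s^3}\quad\text{in }\mathcal D'((0,s_0)\times\Omega).
$$
As $\Omega$ has full measure, the convergence holds weakly in $L^2((0,s_0)\times\T)$. Let
$g_\la=2\,{\rm Re}(ge^{i\om s/\ell})$. Then $\iint\xi d_\la g_\la\to2\iint\xi|g|^2$. By the
Riemann-Lebesgue lemma in $s$, also $\iint\xi g_\la^2\to2\iint\xi|g|^2$. Since
$d_\la^2\ge2d_\la g_\la-g_\la^2$,
$$
\liminf_{\la\to0}\bar\mu\iint\xi d_\la^2\,dx\,ds\ge2\bar\mu\iint\xi|g|^2dx\,ds
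=\int\xi|a|^2\int_0^{s_0}3\beta s^2e^{-2\beta s^3}ds\,dx .
$$
This is \eqref{low}.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

We prove the two theorems together. Thus either $\ep=\ep_0=1$, or
$\la^\kappa\le\ep\to\ep_0=0$.

\begin{proof}[Proof of \eqref{c1}]
For a function $f$ put $f(z|n)=f(z)-f(n)-f'(n)(z-n)$. By \eqref{p},
$$
|p_\pm(z|n)|+|z-n|^2+|z-n|^\gamma\le CH_\pm(z|n),\qquad z\ge0,
$$
for $n$ in the range of the limit density. Define
\begin{align*}
\mathcal E&=\int\sum_\pm m_\pm\Big(\frac12n_\pm|\bu_\pm-\bv|^2+H_\pm(n_\pm|n)\Big)+\frac12|\E|^2\,dx,\\
\mathcal D&=\ep\sum_\pm m_\pm\int\St(\bu_\pm-\bv):\nabla(\bu_\pm-\bv)\,dx .
\end{align*}
By \eqref{bd}, $\mathcal E$ and $\int_0^T\mathcal D\,dt$ are bounded. Since $\sum m_\pm q_\pm=0$ and
$\sum m_\pm q_\pm^2=1$,
\begin{equation}\label{D}
\mathcal D=\ep\bar m\int\St(\bu-\bv):\nabla(\bu-\bv)\,dx+\ep\mu\|\curl\bw\|_2^2+\ep\bar\mu\|\dv\bw\|_2^2 .
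\end{equation}
With $\Pi=H_+'(n)-H_-'(n)$, the second equation of \eqref{lim} can be written, for either sign, as
$$
\partial_t\bv+(\bv\cdot\nabla)\bv+\nabla H_\pm'(n)=\ep_0n^{-1}\dv\St(\bv)+q_\pm\nabla\Pi .
$$
As in \cite{FJN}, we test \eqref{s2} with $m_\pm\bv$ and \eqref{s1} with
$m_\pm(\frac12|\bv|^2-H_\pm'(n))$, and combine the results with \eqref{en}. Using \eqref{max} and the last
identity, we obtain for a.e.\ $t$
$$
\mathcal E(t)+\int_0^t\mathcal D\,dt'\le\mathcal E(0)+\int_0^t(R_1+R_2+R_3)\,dt',
$$
where
\begin{align*}
R_1={}&\int\Big(\E\otimes\E-\frac12|\E|^2I\Big):\nabla\bv\,dx\\
&-\sum_\pm m_\pm\int\big(n_\pm(\bu_\pm-\bv)\otimes(\bu_\pm-\bv)+p_\pm(n_\pm|n)I\big):\nabla\bv\,dx,\\
R_2={}&\int\big((n_+-n_-)\bv-\J\big)\cdot\nabla\Pi\,dx,\\
R_3={}&\sum_\pm m_\pm\int\Big(\ep_0\frac{n_\pm}n-\ep\Big)\dv\St(\bv)\cdot(\bv-\bu_\pm)\,dx .
\end{align*}
We have $|R_1|\le C\mathcal E$. By \eqref{amp} and integrations by parts in $x$ and $t$,
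$|\int_0^tR_2\,dt'|\le C\la$. If $\ep=\ep_0=1$, then \eqref{poi} gives
$|R_3|\le C\sqrt{\mathcal E(\mathcal E+\mathcal D)}$. If $\ep_0=0$, an integration by parts gives
$|R_3|\le C\sqrt{\ep\mathcal D}$.

Put $A(s)=\frac12\|ae^{-\beta s^3}\|_2^2$. Since $\beta>0$ a.e., $A(s)\to0$ as $s\to\infty$. By \eqref{d1},
\eqref{d2} and Proposition \ref{scat}, $\mathcal E(0)\to A(0)$. Therefore, in both cases,
\begin{equation}\label{re}
\mathcal E(t)+\int_0^t\mathcal D\,dt'\le A(0)+o(1)+C\int_0^t\big(\mathcal E+\sqrt{\mathcal E\mathcal D}\big)dt' .
\end{equation}
Fix $S\geq1$ and let $t_1=St_\flat$. For $t\le t_1$ the last integral is $o(1)$. By \eqref{D} and \eqref{low},
\begin{equation}\label{eat}
\liminf_{\la\to0}\int_0^{st_\flat}\mathcal D\,dt\ge A(0)-A(s)\qquad\text{for every }s>0 .
\end{equation}
So for $t\ge t_1$, \eqref{re} and Young's inequality give
$$
\mathcal E(t)+\frac12\int_{t_1}^t\mathcal D\,dt'\le A(S)+o(1)+C\int_{t_1}^t\mathcal E\,dt',
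$$
with $C$ independent of $S$. By Gronwall's inequality,
\begin{equation}\label{after}
\limsup_{\la\to0}\Big(\esssup_{t_1\le t\le T}\mathcal E+\int_{t_1}^T\mathcal D\,dt\Big)\le CA(S).
\end{equation}

Consider the following elements of $L^2$:
\begin{align*}
X_\la&=\big(\sqrt{m_+n_+}(\bu_+-\bv),\ \sqrt{m_-n_-}(\bu_--\bv),\ \E\big),\\
X[\U,\F]&=\big(\sqrt{m_+n_0}\,q_+\U,\ \sqrt{m_-n_0}\,q_-\U,\ \F\big),\qquad
X_{\rm osc}=X[\bw_{\rm osc},\E_{\rm osc}].
\end{align*}
Then $\|X[\U,\F]\|_2=\|\F+i\om\U\|_2$ for real fields. To prove \eqref{c1}, it suffices to show that
\begin{equation}\label{goal}
\frac12\|X_\la-X_{\rm osc}\|_2^2+\sum_\pm m_\pm\int H_\pm(n_\pm|n)\,dx
=\mathcal E-\langle X_\la,X_{\rm osc}\rangle+\frac12\|X_{\rm osc}\|_2^2
\end{equation}
tends to zero along every sequence of times $t_\la$ outside the exceptional null sets. After extracting a
subsequence, $t_\la/t_\flat\to s_0\in[0,\infty]$.

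If $s_0=\infty$, then $\mathcal E(t_\la)\to0$ by \eqref{after}, and $X_{\rm osc}(t_\la)\to0$ by \eqref{sc}.

Let $s_0<\infty$. By \eqref{re} and \eqref{eat}, $\limsup\mathcal E(t_\la)\le A(s_0)$. By \eqref{hel},
$\sqrt{n_\pm(t_\la)}\to\sqrt{n_0}$ in $L^2$. Hence, for fields $\U,\F$ bounded in $L^\infty$,
\begin{equation}\label{pair}
\langle X_\la,X[\U,\F]\rangle=\int(\J\cdot\U+\E\cdot\F)\,dx+o(1)\qquad\text{at }t=t_\la .
\end{equation}
We claim that $\|X_{\rm osc}\|_2^2$ and $\langle X_\la,X_{\rm osc}\rangle$ both tend to $2A(s_0)$. Extracting again, we have two cases.

If $t_\la/\la\to\tau_0<\infty$, then $s_0=0$ and $X_{\rm osc}\to X[\bw^0(\tau_0),\E^0(\tau_0)]$. Approximate
$\bw^0(\tau_0)$ and $\E^0(\tau_0)$ in $L^2$ by smooth gradients. The claim follows from \eqref{pair} and Theorem \ref{T3}(i).

If $t_\la/\la\to\infty$, then \eqref{sc} gives
$\E_{\rm osc}+i\om\bw_{\rm osc}=ae^{-\beta s_0^3}e^{i\om\tau}\be+o(1)$ in $L^2$. Approximate $ae^{-\beta s_0^3}$ in $L^2$ by
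$b\in C_c^\infty(\Omega)$, and define real fields by $\F+i\om\U=be^{i\om\tau}\be$. The integral in \eqref{pair} is then
${\rm Re}\int a_\la\bar b\,dx$, and the claim follows from Theorem \ref{T3}(ii).

In both cases the upper limit of \eqref{goal} is at most $A(s_0)-2A(s_0)+A(s_0)=0$. This proves \eqref{c1}. The convergence on
$[t_0,T]$ stated in Theorem \ref{T1} follows from \eqref{after}.
\end{proof}

\begin{proof}[Proof of \eqref{c2} and \eqref{c3}]
We use \eqref{re} up to time $t_1$ and \eqref{after} afterwards, and let $S\to\infty$. This gives
$$
\limsup_{\la\to0}\int_0^T\mathcal D\,dt\le A(0)=\frac12\|a\|_2^2 .
$$
By \eqref{low}, every weak limit of the measures $\ep\bar\mu|\dv\bw|^2dx\,dt$ dominates
$\frac12|a|^2\delta_{t=0}$, whose mass is $A(0)$. In view of \eqref{D}, we conclude that
\begin{equation}\label{fin}
\ep\bar\mu|\dv\bw|^2\rightharpoonup\tfrac12|a|^2\delta_{t=0},\qquad
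\ep\int_0^T\big(\|\nabla(\bu-\bv)\|_2^2+\|\curl\bw\|_2^2\big)dt\to0 .
\end{equation}
Moreover, $\ep\int_0^T\|\bw\|_2^2dt\to0$. This follows from \eqref{u} on $(0,t_1)$, and from \eqref{poi} and
\eqref{after} on $(t_1,T)$. Finally,
\begin{align*}
D_\la={}&\ep\bar m\,\St(\bu):\nabla\bu+\ep\mu|\curl\bw|^2+\ep\bar\mu|\dv\bw|^2\\
&+2\ep\mu\dv\big((\bw\cdot\nabla)\bw-\bw\dv\bw\big).
\end{align*}
The last term tends to zero in distributions, and the others converge by \eqref{fin}. Since $D_\la$ is bounded in
$L^1$, we obtain
$$
D_\la\rightharpoonup\ep_0\bar m\,\St(\bv):\nabla\bv+\tfrac12|a|^2\delta_{t=0}
$$
as measures. This completes the proofs of Theorems \ref{T1} and \ref{T2}.
\end{proof}

\end{document}
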